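\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{heuristic}[theorem]{Heuristic}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
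\newcommand{\N}{\mathrm{N}}
\newcommand{\Gz}{\mathrm{G}_0}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Arakelov class groups of random CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartel, Johnston, and Lenstra deduced from Chinburg's $\Omega(3)$ conjecture that
Arakelov class groups satisfy a relation in a Grothendieck group of Galois modules,
and they corrected the Cohen--Lenstra--Martinet heuristic by imposing that relation.
For the finite components of the Arakelov class group we prove a stronger relation,
in a narrow class group, with no unproven hypothesis. We show that no further relation
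holds in the oriented Arakelov class group of the coefficient ring, and for abelian
Galois groups we find the limiting distribution in that group. It follows that the
corrected heuristic fails, in two independent ways.
\end{abstract}
\maketitle

\section{Introduction}\noindent
A statistical model for the class groups of a family of number fields has to respect
every relation that all members of the family satisfy. This paper is about relations
that involve almost all prime numbers at once, and about the statistics that remain
once they have been imposed.

Let $F/K$ be a Galois extension of number fields with group $G$, let $S_\infty$ be the
set of Archimedean places of $F$, and let $\mu_F$ be its group of roots of unity.
Write $M^\vee$ for the Pontryagin dual of a finite $G$-module $M$, with the
contragredient action. The Pontryagin dual $\Ar_F$ of the Arakelov class group of $F$
is an extension of $\Hom(\cO_F^\times,\Z)$ by $\Cl_F^\vee$. Let $\Lambda$ be a non-zero
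direct factor of the ring $\Z[\tfrac1{2\cdot\#G}][G]/(\sum_{g\in G}g)$, and abbreviate
$\Lambda\otimes_{\Z[G]}M$ to $\Lambda\otimes M$. The main theorem of Bartel, Johnston,
and Lenstra \cite[Theorem 1.1]{BJL} gives the equality
\begin{equation}\label{eq:BJL}
  [\Lambda\otimes\Ar_F]=[\Lambda\otimes\Z^{S_\infty}]
\end{equation}
in the Grothendieck group $\Gz(\Lambda)$ of finitely generated $\Lambda$-modules. It has
two hypotheses: Chinburg's $\Omega(3)$ conjecture for $F/K$, and the condition that the
roots of unity in $F$ of prime order not dividing $2\cdot\#G$ lie in $K$. The corrected
Cohen--Lenstra--Martinet heuristic of \cite{BJL} postulates that $\Lambda\otimes\Ar_F$
is random subject to \eqref{eq:BJL}.

We study the case in which $\Lambda\otimes\Ar_F$ is finite. This is the case of minus
parts of CM fields, in which \eqref{eq:BJL} was used in \cite{BL,BJL} to refute the
original heuristic. The right hand side of \eqref{eq:BJL} is then $0$. Let $R$ be the
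centre of $\Lambda$. The composition factors of a finite $\Lambda$-module $M$ are
recorded by an ideal $\fn(M)$ of $R$, which for commutative $\Lambda$ is the Fitting
ideal. The group $\Gz(\Lambda)_{\tors}$ is a quotient of the narrow class group
$\Cl^+(R)$, and $[M]$ is the image of the class of $\fn(M)$. Our first result, proven in
Section~\ref{sec:relation}, drops Chinburg's conjecture and strengthens the conclusion.

\begin{theorem}\label{thm:main}
Let $F/K$ and $\Lambda$ be as above, and suppose that $\Lambda\otimes\Ar_F$ is finite.
Then $\fn(\Lambda\otimes\Ar_F)$ and $\fn(\Lambda\otimes\mu_F^\vee)$ have the same class
in $\Cl^+(R)$. In particular, under the above condition on roots of unity the ideal
$\fn(\Lambda\otimes\Ar_F)$ has a totally positive generator.
\end{theorem}\noindent
To say in what sense this is best possible, we pass to families. Let $K$ be totally
real, let $\gamma$ be a central element of order $2$ in a finite group $G$, and let
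$\Lambda$ be a non-zero direct factor of $\Z[\tfrac1{\#G}][G]/(1+\gamma)$. The
\emph{CM family} $\cF$ consists of the $G$-extensions $F/K$ in which every complex
conjugation equals $\gamma$, and which contain no root of unity of prime order not
dividing $\#G$. It is one of the families of \cite{BJL}, and as there we order it by the
norm $c_{F/K}$ of the product of the ramified primes.

In Section~\ref{sec:prelims} we attach to $R$ its own oriented Arakelov class group
$\cA$. This is a compact abelian group whose quotient by the identity component $\cA^0$
is $\Cl^+(R)$. Its characters are the unramified Hecke characters, of finite or infinite
order, that are trivial at the primes dividing $\#G$ and on the positive reals. Every
finite $\Lambda$-module $M$ has a class $\langle M\rangle\in\cA$.

\begin{theorem}\label{thm:sharp}
For every non-empty CM family $\cF$, the closure in $\cA$ of the set
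$\{\langle\Lambda\otimes\Ar_F\rangle:F\in\cF\}$ is $\cA^0$.
\end{theorem}\noindent
Thus a character of $\cA$ is constant on the family if and only if it comes from
$\Cl^+(R)$. One might now expect the classes to be equidistributed in $\cA^0$. For
abelian $G$ we decide exactly when they are. Let $\cT$ be the torus obtained from
$\cA^0$ by forgetting orientations; see Section~\ref{subsec:A}.

\begin{theorem}\label{thm:law}
Let $G$ be abelian, and let $K$ be any totally real number field. As $F$ runs over the
CM family, the class $\langle\Lambda\otimes\Ar_F\rangle$ has a limiting distribution on
$\cA^0$, given by the random Euler product of Theorem~\ref{thm:lawprecise}. This
distribution is the Haar measure if and only if $\cT$ is trivial.
\end{theorem}\noindent
The corrected heuristic, recalled below as Heuristic~\ref{he:BJL}, predicts the Haar
measure on the kernel of $\cA\to\Gz(\Lambda)_{\tors}$. So Theorems~\ref{thm:main}
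and~\ref{thm:law} each lead to counterexamples. Those of the first kind can be seen
from the order of the class group alone.

\begin{theorem}\label{thm:counter}
Let $K=\Q$.
\begin{enumerate}[leftmargin=*,label={\upshape(\alph*)}]
\item Let $n=39$, or let $n=5q$ with $q\equiv11\bmod20$ prime. Let $G$ be the product of
$\langle\gamma\rangle$ and the dihedral group of order $2n$, and let $\Lambda$ be the
factor belonging to the faithful irreducible characters of $G$. The order of any finite
$\Lambda$-module $M$ is the square of a positive integer $h(M)\equiv\pm1\bmod n$, and
Heuristic~\ref{he:BJL} gives each sign probability $\frac12$. However, $\cF$ is infinite,
and $h(\Lambda\otimes\Ar_F)\equiv1\bmod n$ for every $F\in\cF$.
\item Let $G$ be cyclic of order $8$, and let $\Lambda=\Z[\zeta_8,\frac12]$. For a finite
$\Lambda$-module $M$, let $\alpha$ generate its Fitting ideal, let $\alpha'$ be the image
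of $\alpha$ under $\zeta_8\mapsto\zeta_8^3$, and put
\[
  f(M)=\cos\Bigl(\frac{2\pi\log|\alpha/\alpha'|}{\log(1+\sqrt2)}\Bigr).
\]
This does not depend on the choice of $\alpha$. The average of $f(\Lambda\otimes\Ar_F)$
over $\cF$ exists and is positive, while Heuristic~\ref{he:BJL} predicts that it is $0$.
\end{enumerate}
\end{theorem}\noindent
The heuristic is asserted only for ``reasonable'' functions, a term that \cite{BJL}
leaves undefined; see \cite{BL,BM} for discussion. Our test functions are real parts of
characters of the Grothendieck group of finite modules, so they are of the same nature
as those used in \cite{BL,BJL} against the original heuristic. The conjecture of
\cite{BL}, which concerns finitely many primes, is not affected.

Let us indicate what is taken from earlier work. The arithmetic input is the strong
Stark conjecture for totally odd characters at odd primes, which Nickel \cite{Ni}
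deduced from the work of Dasgupta and Kakde \cite{DK}, and which goes back to
\cite{MW,Wi}; see \cite{DKS} for integral refinements. The unconditional validity of
\eqref{eq:BJL} for finite $\Lambda\otimes\Ar_F$ is implicit in those papers.
Theorem~\ref{thm:main} follows quickly from them once one keeps track of the signs of
$L$-values, and most of our effort goes into Theorems~\ref{thm:sharp} and~\ref{thm:law}.
Modelling $L(1,\chi)$ by a random Euler product is a classical idea of Chowla--Erd\H{o}s
and Elliott, for which we refer to Granville and Soundararajan \cite{GS}; Guo and Tao
\cite{GT} have recently applied a limit law of this kind to eigenspaces of cyclotomic
class groups. The local statistics of abelian extensions are due to Wood \cite{Wo}, and
our way of counting follows Frei, Loughran, and Newton \cite{FLN}.

Two questions remain open. We do not remove Chinburg's conjecture from \eqref{eq:BJL}
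when $\Lambda\otimes\Ar_F$ is infinite. Also, Theorem~\ref{thm:sharp} says nothing about
invariants of $\fn(M)$ that do not factor through $\cA$, such as ramified ray class
characters.

Section~\ref{sec:prelims} contains definitions and a lemma on $L$-functions, and in
Section~\ref{sec:CL} we work out what the heuristic predicts.
Theorems~\ref{thm:main}, \ref{thm:sharp}, and~\ref{thm:law} are proven in
Sections~\ref{sec:relation}, \ref{sec:twists}, and~\ref{sec:abelian}, respectively.
The counterexamples come last, in Section~\ref{sec:counter}.

\section{Preliminaries}\label{sec:prelims}\noindent
In this section $G$ is a finite group, and $\Lambda$ is a non-zero direct factor of
$\Z[\tfrac1{2\cdot\#G}][G]/(\sum_{g\in G}g)$. We regard $\bar\Q$ as a subfield of $\C$.

\subsection{Finite modules}
Let $X$ be the set of irreducible complex characters of $G$ that belong to $\Lambda$. It
is a union of Galois orbits, and $\Lambda$, its centre $R$, and the groups attached to
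$R$ below are products over these orbits. We identify $Z=\Q\otimes_\Z R$ with the ring of
families $(z_\chi)_{\chi\in X}$ of algebraic numbers with $z_{\sigma\chi}=\sigma z_\chi$
for all $\sigma\in\Gal(\bar\Q/\Q)$. Then $Z_\R=\R\otimes_\Q Z$ is the ring of families of
complex numbers with $z_{\bar\chi}=\overline{z_\chi}$. The factor of $R$ at the orbit of
$\chi$ is $\cO_{\Q(\chi)}[\tfrac1{2\cdot\#G}]$.

If $\fp$ is a maximal ideal of that factor, then the completion $\Lambda_\fp$ is the ring
of $\chi(1)\times\chi(1)$ matrices over $R_\fp$. Hence there is one simple
$\Lambda$-module killed by $\fp$, and it has order $\N\fp^{\chi(1)}$. For a finite
$\Lambda$-module $M$ we put $\fn(M)=\prod_\fp\fp^{m_\fp}$, where $m_\fp$ is the
multiplicity of this simple module in $M$. The map $\fn$ identifies the Grothendieck
group of finite $\Lambda$-modules with the group $\Id_R$ of invertible fractional ideals
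of $R$.

The group $\Cl^+(R)$ is the quotient of $\Id_R$ by the ideals $zR$ with $z\in Z^\times$
and $z_\chi>0$ for all real-valued $\chi\in X$. By \cite[Theorem (38.67)]{CR}, one has
$[M]=0$ in $\Gz(\Lambda)$ if and only if $\fn(M)=zR$ with $z_\chi>0$ for all
\emph{symplectic} $\chi\in X$. The difference between the two groups therefore comes
from the orthogonal characters.

\subsection{The Arakelov class group of the coefficient ring}\label{subsec:A}
Let $D\subset Z_\R^\times$ be the group of positive families that are constant on Galois
orbits. Embed $Z^\times$ in $\Id_R\times Z_\R^\times$ by $z\mapsto(zR,z)$, give $\Id_R$
the discrete topology, and define
\[
  \cA=(\Id_R\times Z_\R^\times)\big/\,\overline{Z^\times\cdot D}.
\]
This is a Hausdorff quotient of the product of the oriented Arakelov class groups
\cite{Sc} of the fields $\Q(\chi)$, so it is compact. We let $\langle M\rangle$ be the
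class of $(\fn(M),1)$, and we let $\iota\colon Z_\R^\times\to\cA$ send $z$ to the class
of $(R,z^{-1})$. Then
\begin{equation}\label{eq:iota}
  \iota(R^\times D)=1,\qquad\text{and}\qquad
  \langle M\rangle=\iota(z)\ \text{ whenever }\ \fn(M)=zR.
\end{equation}
The subgroup $\iota(\exp Z_\R)$ is open and connected, so it equals $\cA^0$. Since
$Z^\times$ meets every component of $Z_\R^\times$, we have $\cA/\cA^0=\Cl^+(R)$. We write
$\cA^1$ for the kernel of $\cA\to\Cl^+(R)\to\Gz(\Lambda)_{\tors}$. Finally, let $U$ be
the maximal compact subgroup of $\exp Z_\R$, and put $\cU=\iota(U)$ and $\cT=\cA^0/\cU$.

\subsection{Short Euler products}
Let $\rho$ be an Artin character of a number field $k$. For a finite place $v$, let
$\rho(v)$ be the trace of Frobenius on the inertia invariants, and let
$\ell_v(\rho)=\rho(v)/\N v+O(\N v^{-2})$ be the logarithm of the Euler factor at $s=1$.
If $\rho$ has no trivial constituent, then we define $\log L(1,\rho)$ by continuity from
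$s>1$, and put
\[
  E_y(\rho)=\log L(1,\rho)-\sum_{\N v\le y}\ell_v(\rho).
\]
Writing $\log L(s,\rho)=\sum_na_\rho(n)n^{-s}$, the sum over $v$ equals
$\sum_{n\le y}a_\rho(n)/n+O(y^{-1/2})$. So $E_y$ is additive in $\rho$, and invariant
under induction up to $O(y^{-1/2})$. The following lemma is of a standard type; compare
\cite[\S2]{GS}.

\begin{lemma}\label{lem:short}
Let $k$ be a number field, and let $\eps>0$. There is $\delta>0$ such that for every
$Q\ge3$, all but $O(Q^\eps)$ of the non-trivial one-dimensional Artin characters $\xi$ of
$k$ with conductor of norm at most $Q$ satisfy $E_y(\xi)\ll y^{-\delta}(\log Q)^2$ for
$2\le y\le Q$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.2]{TZ} with $n=1$, the functions $L(s,\xi)$ together have
$O((QH)^{C(1-\sigma)})$ zeros of real part greater than $\sigma$ and imaginary part at
most $H$ in absolute value, where $C$ depends only on $k$. Take $H=2Q$ and
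$\sigma=1-2\delta$, with $\delta<\frac14$ so small that this is $O(Q^\eps)$. If
$L(s,\xi)$ has no such zero, then the Borel--Carath\'eodory theorem, applied on discs
centred on the line $\re s=2$, gives $\log L(s,\xi)\ll\log Q$ for $\re s\ge1-\delta$ and
$|\mathrm{Im}\,s|\le Q$. Express $\sum_{n\le y}a_\xi(n)/n$ by Perron's formula truncated
at height $Q$, and move the contour to real part $-\delta$. The residue is
$\log L(1,\xi)$, and the other terms are $\ll y^{-\delta}(\log Q)^2$.
\end{proof}

\section{Predictions of the corrected heuristic}\label{sec:CL}\noindent
Let $K$, $G$, $\gamma$, and $\Lambda$ be as in the definition of a CM family, and put
$d=[K:\Q]$. A member of $\cF$ is a field together with an identification of its Galois
group with $G$, or equivalently a surjection $\varphi\colon\Gal(\bar K/K)\to G$. We write
$\cF_B$ for the set of members with $c_{F/K}\le B$.

By Dirichlet's unit theorem, the condition on complex conjugations is equivalent to
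$(\Q\otimes_\Z\cO_F^\times)\oplus\Q\cong\Q[G/\langle\gamma\rangle]^d$. Hence $\cF$, if
infinite, is a natural family in the sense of \cite[\S3]{BJL}, the set of primes being
that of all primes not dividing $\#G$. The modules $\Lambda\otimes\Ar_F$ are finite, and
$\Lambda\otimes\Z^{S_\infty}=0$. In this situation the corrected heuristic of
\cite[\S3]{BJL} says the following.

\begin{heuristic}[Bartel--Johnston--Lenstra]\label{he:BJL}
If $\cF$ is infinite and $f$ is a ``reasonable'' function of finite $\Lambda$-modules,
then
\[
  \lim_{B\to\infty}\frac1{\#\cF_B}\sum_{F\in\cF_B}f(\Lambda\otimes\Ar_F)
  =\lim_{Y\to\infty}\frac{\sum_Mf(M)/\#\Aut M}{\sum_M1/\#\Aut M},
\]
where $M$ runs over the isomorphism classes of $\Lambda$-modules with $\#M<Y$ and $[M]=0$
in $\Gz(\Lambda)$.
\end{heuristic}\noindent
We evaluate the right hand side by means of the zeta functions of Cohen and Lenstra
\cite{CL}. For functions on $\Gz(\Lambda)_{\tors}$ compare \cite[Proposition 4.4]{BL}.

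\begin{proposition}\label{prop:predict}
If $f(M)=f_0(\langle M\rangle)$ with $f_0\colon\cA\to\C$ continuous, then the right hand
side in Heuristic~\ref{he:BJL} is the integral of $f_0$ against the Haar probability
measure of $\cA^1$.
\end{proposition}

\begin{proof}
Over a discrete valuation ring with residue field of order $q$, the sum of
$t^{\mathrm{length}\,M}/\#\Aut M$ over all finite modules is
$\prod_{j\ge1}(1-tq^{-j})^{-1}$; see \cite[\S3]{CL}. Let $\psi$ be a character of $\cA$,
which we view as a Hecke character of $Z$. By Morita equivalence, for $s>0$ we have
\[
  \sum_M\frac{\psi(\langle M\rangle)}{\#\Aut M}(\#M)^{-s}
  =\prod_\fp\prod_{j\ge1}\bigl(1-\psi(\fp)\N\fp^{-j-\chi(1)s}\bigr)^{-1},
\]
where $M$ runs over all finite modules, and $\chi$ is in the orbit to which $\fp$
belongs. As $s\downarrow0$, the product over $j\ge2$ has a finite non-zero limit. Up to
finitely many Euler factors, the terms with $j=1$ give one Hecke $L$-function at
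$1+\chi(1)s$ for each of the, say, $r$ orbits in $X$. So the sum is asymptotic to a
positive multiple of $s^{-r}$ if $\psi=1$, and is $o(s^{-r})$ otherwise.

For $\psi\ne1$, apply Karamata's Tauberian theorem to the non-negative weights
$1/\#\Aut M$ and $(1+\re(a\psi(\langle M\rangle)))/\#\Aut M$ with $a\in\{1,i\}$. It shows
that the weighted mean of $\psi(\langle M\rangle)$ over $\#M<Y$ tends to $0$. Thus the
classes of all finite modules are equidistributed in $\cA$. The condition $[M]=0$ means
that $\langle M\rangle$ lies in the open and closed subgroup $\cA^1$, and the result
follows.
\end{proof}

\section{The relation in the narrow class group}\label{sec:relation}\noindent
Let $F/K$ and $\Lambda$ be as in Theorem~\ref{thm:main}. Since $\Lambda\otimes\Ar_F$ is
finite, it equals $\Lambda\otimes\Cl_F^\vee$, and no $\chi\in X$ occurs in
$\C^{S_\infty}$. Hence $K$ is totally real, of degree $d$ say, and each $\chi\in X$ is
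\emph{totally odd}: every complex conjugation acts by $-1$. Let $\ff(\chi)$ be the Artin
conductor and $W(\chi)$ the root number. The functional equation gives
\begin{equation}\label{eq:FE}
  L(0,\chi)=W(\chi)\cdot\pi^{-d\chi(1)}\bigl(d_K^{\chi(1)}\N\ff(\chi)\bigr)^{1/2}
  \cdot L(1,\bar\chi),
\end{equation}
where $d_K$ is the discriminant. In particular $L(0,\chi)\neq0$. By Siegel's theorem
\cite{Si} one has $L(0,\sigma\chi)=\sigma L(0,\chi)$, so that
$\theta=(L(0,\chi))_{\chi\in X}$ lies in $Z^\times$. The next statement is a known result
in our notation.

\begin{proposition}\label{prop:stark}
We have $\fn(\Lambda\otimes\Ar_F)=\theta\cdot\fn(\Lambda\otimes\mu_F^\vee)$.
\end{proposition}

\begin{proof}
Fix a prime $p\nmid2\cdot\#G$ and an embedding $\bar\Q\to\bar\Q_p$, and let
$\cO=\Z_p[\zeta_{\#G}]$. For a character $\chi$ afforded by an $\cO[G]$-lattice $V$, and a
finite $G$-module $M$, let $m_\chi(M)$ be the length of
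$\Hom_{\cO[G]}(V,\cO\otimes_\Z M)$. For $\chi\in X$ this is the exponent in
$\fn(\Lambda\otimes M)$ of the prime $\{z\in R:\ord_pz_\chi>0\}$. So we must show that
\[
  m_\chi(\Cl_F^\vee)-m_\chi(\mu_F^\vee)=\ord_pL(0,\chi)
\]
for totally odd $\chi$. For one-dimensional $\chi$ this formula is the $p$-part of the
strong Stark conjecture, and it holds by \cite[Theorem 1]{Ni}. Both sides are additive in
$\chi$, and they are invariant under inflation and induction because $p\nmid\#G$. In
general we may therefore assume that $\chi$ is faithful, so that all complex conjugations
equal one central element $\gamma$. By Artin's theorem, a multiple of $\chi$ is an
integral combination of characters induced from one-dimensional characters of the abelian
subgroups $\langle g,\gamma\rangle$. Those that are trivial on $\gamma$ contribute $0$ in
total, and the others are totally odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
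By Proposition~\ref{prop:stark}, it suffices to find, for each orbit of real-valued
characters $\chi\in X$, a unit of the corresponding factor of $R$ with the same signs as
$\theta$. For such $\chi$ we have $L(s,\chi)>0$ when $s>1$, and so $L(1,\chi)>0$. By
\eqref{eq:FE} the sign of $\theta_\chi$ is $W(\chi)$.

If the orbit is orthogonal, then $W(\chi)=1$ throughout, by the theorem of Fr\"ohlich and
Queyrut \cite{FQ}, and we take the unit $1$.

Suppose that the orbit is symplectic; this case is essentially
\cite[Proposition 2.3]{Qu}. Up to a sign that is constant on the orbit,
$\tau_\chi=W(\chi)\N\ff(\chi)^{1/2}$ is the Galois Gauss sum of $\chi$. Since
$\det\chi=1$, Fr\"ohlich's formula for the Galois action on Gauss sums
\cite[Part II, \S7]{Ma} gives $\tau_{\sigma\chi}=\sigma\tau_\chi$. Write
$\N\ff(\chi)=ab^2$ with $a$ and $b$ positive integers and $a$ squarefree. Then
$\tau_\chi/b=\pm\sqrt a$ lies in $\Q(\chi)\subset\Q(\zeta_{\#G})$, so that all prime
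factors of $a$ divide $\#G$. Hence $(\tau_\chi/b)_\chi$ is a unit with the required signs.

For the last assertion, note that $K$ is real, so that under the condition on roots of
unity we have $\Lambda\otimes\mu_F^\vee=0$.
\end{proof}\noindent
For a member $\varphi$ of a CM family, with field $F$, we abbreviate $\chi\circ\varphi$ to
$\chi\varphi$, and put
\[
  \langle\varphi\rangle=\langle\Lambda\otimes\Ar_F\rangle,\qquad
  W(\varphi)=(W(\chi\varphi))_{\chi\in X},\qquad
  \cL(\varphi)=(\log L(1,\bar\chi\varphi))_{\chi\in X}.
\]
The last two are elements of $Z_\R^\times$ and $Z_\R$, respectively.

\begin{corollary}\label{cor:formula}
For $\varphi\in\cF$ we have
$\langle\varphi\rangle=\iota(W(\varphi))\cdot\iota(\exp\cL(\varphi))$, and both factors
lie in $\cA^0$.
\end{corollary}

\begin{proof}
The middle factors in \eqref{eq:FE} form an element of $D$, so the formula follows from
Proposition~\ref{prop:stark} and \eqref{eq:iota}. The second factor is in $\cA^0$, and so
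is the product, by Theorem~\ref{thm:main}.
\end{proof}

\section{Quadratic twists}\label{sec:twists}\noindent
In this section we prove Theorem~\ref{thm:sharp}. No count of $G$-extensions is needed,
because the twists of a single member of $\cF$ already have dense classes. Fix
$\varphi\in\cF$, with field $F$. For $\alpha\in K^\times$ let $\eta_\alpha$ be the
character of $K(\sqrt\alpha)/K$. Identifying $\{\pm1\}$ with $\langle\gamma\rangle$, we
obtain a homomorphism $\varphi_\alpha=\varphi\cdot\eta_\alpha$, and
$\chi\varphi_\alpha=\chi\varphi\otimes\eta_\alpha$ for all $\chi\in X$.

\begin{lemma}\label{lem:twist}
Let $\alpha$ be totally positive, and a local square at each place that ramifies in $F$.
Unless $\alpha$ lies in one of finitely many square classes, we have
$\varphi_\alpha\in\cF$ and $\iota(W(\varphi_\alpha))=\iota(W(\varphi))$. In particular,
$\cF$ is infinite.
\end{lemma}

\begin{proof}
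Complex conjugations still map to $\gamma$. Let $F'$ be obtained from $F$ by adjoining
$\zeta_p$ for the finitely many primes $p$ with $[K(\zeta_p):K]\le\#G$, and suppose that
$\sqrt\alpha\notin F'$. Then $\varphi_\alpha$ is surjective. If its field contained
$\zeta_p$ with $p\nmid\#G$, then $F(\sqrt\alpha)=F(\zeta_p)\subset F'$, which is excluded.
So $\varphi_\alpha\in\cF$.

At every place, either $\eta_\alpha$ is trivial, or the place is finite and $\varphi$ is
unramified. The formula for local constants of unramified twists \cite[(3.4.6)]{Ta}
therefore gives
\[
  W(\chi\varphi_\alpha)=W(\chi\varphi)\cdot W(\eta_\alpha)^{\chi(1)}\cdot(\det\chi)(g),
\]
where $g\in G$ is a product of powers of Frobenius elements that does not depend on
$\chi$. Now $W(\eta_\alpha)=1$, and $((\det\chi)(g))_\chi$ is a unit of $R$, which is
killed by $\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
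Let $t\in Z_\R$ and $\eps>0$. By Corollary~\ref{cor:formula} it suffices to find $\alpha$
as in Lemma~\ref{lem:twist} with $\cL(\varphi_\alpha)=t+O(\eps)$. We split the Euler
product into three ranges.

\emph{Small primes.} For a sign $s$, let $\ell_v^s\in Z_\R$ be the value that
$(\ell_v(\bar\chi\varphi_\alpha))_\chi$ takes when $\eta_\alpha$ is unramified at $v$ with
$\eta_\alpha(v)=s$. For a conjugacy class $C$ of $G$ put $x_C=(\bar\chi(C))_\chi$. These
vectors span $Z_\R$, by the linear independence of characters. If $v$ is unramified in $F$
with Frobenius class $C$, then $\ell_v^s=sx_C/\N v+O(\N v^{-2})$.

Choose $y_0>1/\eps$ larger than the norms of the places that divide $2$ or ramify in $F$.
Put $s_v=1$ for $\N v\le y_0$, and write $t-\sum_{\N v\le y_0}\ell_v^1=\sum_Ca_Cx_C$ with
$a_C\in\R$. By Chebotarev's theorem, the sum of $1/\N v$ over the remaining places of
class $C$ diverges. So we can choose their signs $s_v$ such that the sum of $s_v/\N v$ over
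them converges to $a_C$. We may then fix $y>\max(y_0,\eps^{-2})$ with
\[
  \sum_{\N v\le y}\ell_v^{s_v}=t+O(\eps).
\]
Choose a residue class in $\cO_K$, modulo an ideal supported on the places of norm at most
$y$, whose elements are local squares at the places with $\N v\le y_0$ and have quadratic
residue symbol $s_v$ at those with $y_0<\N v\le y$. Let $\cB$ be the set of $\alpha$ in
this class all of whose conjugates lie in $[Y,2Y]$. We let $Y\to\infty$, so that
$\#\cB\asymp Y^d$, and we put $T=\exp((\log\log Y)^2)$.

\emph{Large primes.} Each square class contains $O(Y^{d/2})$ elements of $\cB$. Indeed, it
determines $\alpha\cO_K$ up to the square of an integral ideal of norm $O(Y^{d/2})$, and
each ideal has $O(1)$ generators in $\cB$. In particular, Lemma~\ref{lem:twist} applies to
all but $o(Y^d)$ elements of $\cB$.

By Brauer's theorem, $\bar\chi\varphi$ is an integral combination of characters induced
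from one-dimensional characters $\lambda_j$ of intermediate fields $k_j$ of $F/K$. Then
$\bar\chi\varphi_\alpha$ is the same combination of the characters induced from
$\lambda_j\cdot\eta_\alpha|_{k_j}$. The latter character has conductor of norm
$O(Y^{d\#G})$, and it determines the square class of $\alpha$ up to $O(1)$ possibilities.
Apply Lemma~\ref{lem:short} to each $k_j$, with exponent $1/(4\#G)$. We find that
$E_T(\bar\chi\varphi_\alpha)=o(1)$ for all $\chi\in X$ and all but $O(Y^{3d/4})$ elements
$\alpha\in\cB$.

\emph{Intermediate primes.} For $y<\N v\le T$ we have
\[
  \ell_v(\bar\chi\varphi_\alpha)=\Bigl(\frac\alpha v\Bigr)\frac{\bar\chi\varphi(v)}{\N v}
  +O\Bigl(\frac1{\N v^2}+\frac{1_{v\mid\alpha}}{\N v}\Bigr).
\]
By counting lattice points, $\cB$ is equidistributed modulo any one or two such places,
with relative error $O(T^{O(1)}/Y)$. Hence the sum over $v$ of the main terms has mean
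square $\ll\sum_{\N v>y}\N v^{-2}+o(1)\ll1/y+o(1)$ on $\cB$, and the sum of the error terms
has mean $\ll1/y+o(1)$. The implied constants in these two bounds do not depend on $y$. So
for large $Y$ this range contributes $O(y^{-1/2})=O(\eps)$, for all $\chi\in X$ at once,
for at least half of the $\alpha\in\cB$.

Adding up the three ranges gives the required $\alpha$.
\end{proof}

\section{The limiting distribution for abelian groups}\label{sec:abelian}\noindent
Throughout this section $G$ is abelian. If $\#G=2$, then $\cA$ is trivial, so we assume
that $\#G>2$. Let $e$ be the exponent of $G$, let $\hat G$ be its character group, and put
$K_1=K(\zeta_e)$. By class field theory, $\cF_B$ is a subset of the set $\Phi_B$ of
continuous homomorphisms $\varphi$ from the id\`ele class group of $K$ to $G$ that map
$K_v^\times$ onto $\langle\gamma\rangle$ for each real $v$ and satisfy $c(\varphi)\le B$.
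Here $c$ denotes the product of the norms of the ramified finite places. We write
$\varphi_v$ for the restriction of $\varphi$ to $K_v^\times$.

\subsection{The random Euler product}
The finite groups $\Hom(K_v^\times,G)$ and $K_v^\times\otimes\hat G$ are dual to each other
under $(\varphi_v,a\otimes\chi)=\chi(\varphi_v(a))$. Let $\Delta$ be the group of elements
of $K^\times\otimes\hat G$ that vanish in $K_v^\times\otimes\hat G$ for almost all $v$. By
the Grunwald--Wang theorem \cite[Chapter X, Theorem 1]{AT}, it is finite, and its elements
vanish at all places not dividing $2$, the real ones included.

For each finite $v$, put on $\Hom(K_v^\times,G)$ the probability measure for which
unramified and ramified elements have weights in the ratio $1:\N v^{-1}$. Let $\nu$ be the
product of these measures, conditioned on the event that $\prod_{v\mid2}(\varphi_v,x)=1$
for all $x\in\Delta$. For $v\nmid2$ and $\chi\in X$, the random variable
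$\ell_v(\bar\chi\varphi_v)$ has mean and variance $O(\N v^{-2})$. Hence
\[
  \bL=\sum_v\bigl(\ell_v(\bar\chi\varphi_v)\bigr)_{\chi\in X}
\]
converges in mean square to a random element of $Z_\R$.

\begin{theorem}\label{thm:lawprecise}
As $B\to\infty$, the distribution of $\langle\varphi\rangle$ for $\varphi\in\cF_B$
converges weakly to the distribution $\mu$ of $u\cdot\iota(\exp\bL)$, where $u$ is
Haar-distributed on $\cU$ and independent of $\bL$.
\end{theorem}

\subsection{Counting}
Call a finite set $S$ of places of $K$ \emph{admissible} if it contains the real places and
those dividing $d_K\cdot\#G$, and $\cO_{K,S}$ has trivial class group. Fix one such set
$S_0$. For admissible $S$, the group $K^\times/\cO_{K,S}^\times$ is free on the places
outside $S$. So $\Gamma_S=\cO_{K,S}^\times\otimes\hat G$ is a finite subgroup of
$K^\times\otimes\hat G$ containing $\Delta$. For finite $v\nmid\#G$ put
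$H_v=\Hom(\cO_v^\times,G)$ and $g(v)=\#H_v-1$. This is the number of non-trivial $h\in G$
whose order divides $\N v-1$, so its mean value over all $v$ is
\[
  b=\sum_{1\ne h\in G}[K(\zeta_{\ord h}):K]^{-1}>1.
\]

Fix $\varphi_S\in\prod_{v\in S}\Hom(K_v^\times,G)$ with the prescribed real components. For
$v\notin S$ let $w_v\colon H_v\to\C$ satisfy $|w_v|\le1$ and $w_v(1)=1$. The id\`ele class
group is $(\prod_{v\in S}K_v^\times\times\prod_{v\notin S}\cO_v^\times)/\cO_{K,S}^\times$.
Detecting triviality on $\cO_{K,S}^\times$ by orthogonality, we get
\begin{equation}\label{eq:poisson}
  \sum_{\substack{\varphi\in\Phi_B\\ \varphi|_S=\varphi_S}}\ \prod_{v\notin S}
  w_v(\varphi|_{\cO_v^\times})
  =\frac1{\#\Gamma_S}\sum_{x\in\Gamma_S}(\varphi_S,x)
  \sum_{\N\fa\le B/c(\varphi_S)}f_x(\fa).
\end{equation}
Here $\fa$ runs over the squarefree ideals prime to $S$, and $f_x$ is multiplicative with
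\[
  f_x(v)=\sum_{1\ne\rho\in H_v}w_v(\rho)\,(\rho,x).
\]
We have $|f_x(v)|\le g(v)$, and uniformly in the functions $w_v$ we have
\begin{equation}\label{eq:upper}
  \sum_{\N\fa\le B}|f_x(\fa)|\ll B(\log B)^{b-1}
  \exp\Bigl(-\sum_{v\notin S,\ \N v\le B}\frac{g(v)-|f_x(v)|}{\N v}\Bigr).
\end{equation}
Indeed, the inequality $\log B\le B/\N\fa+\sum_{v\mid\fa}\log\N v$ and Chebyshev's bound
show that the left hand side is $\ll\frac B{\log B}\prod_{\N v\le B}(1+|f_x(v)|/\N v)$,
and we have $\sum_{\N v\le B}g(v)/\N v=b\log\log B+O(1)$.

The next lemma is essentially due to Wood \cite{Wo}.

\begin{lemma}\label{lem:local}
We have $\#\Phi_B\asymp B(\log B)^{b-1}$. For any finite set of finite places, the joint
distribution of the $\varphi_v$ on $\Phi_B$ converges to that given by $\nu$.
\end{lemma}

\begin{proof}
Take all $w_v=1$ in \eqref{eq:poisson}. Then $f_x(v)$ is $g(v)$ if $x$ vanishes at $v$, and
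$-1$ otherwise. It depends only on the Frobenius class of $v$ in the extension of $K$
generated by all $e$-th roots of $S$-units. So it has a mean value $b_x\le b$, with
equality if and only if $x\in\Delta$.

We use the Landau--Selberg--Delange theorem in the following form \cite[Theorem 1]{GK}. Let
$f$ be a multiplicative function that is bounded by some $k$-fold divisor function, let $a$
be real, and suppose that $\sum_{p\le B}f(p)\log p=aB+O_A(B(\log B)^{-A})$ for every $A$.
Then $\sum_{n\le B}f(n)=(C+o(1))B(\log B)^{a-1}$, where $C>0$ if $f\ge0$ and $a>0$. By
Chebotarev's theorem this applies to $n\mapsto\sum_{\N\fa=n}f_x(\fa)$, with $a=b_x$. For
$x\in\Delta$ the functions $f_x$ all equal $g$. Therefore \eqref{eq:poisson} is
\[
  \Bigl(\frac{C_S}{c(\varphi_S)}\sum_{x\in\Delta}(\varphi_S,x)+o(1)\Bigr)B(\log B)^{b-1},
\]
with $C_S>0$ independent of $\varphi_S$. Both assertions follow.
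\end{proof}

\begin{lemma}\label{lem:fibre}
There is $\kappa>0$ such that for $1\ne\chi\in\hat G$ and every id\`ele class character
$\xi$, ramified at $\omega(\xi)$ finite places, the proportion of $\varphi\in\Phi_B$ with
$\chi\varphi=\xi$ is $\ll(\#G)^{\omega(\xi)}c(\xi)^{-1}(\log B)^{-\kappa}$. Moreover,
$\#\cF_B\sim\#\Phi_B$.
\end{lemma}

\begin{proof}
Up to $O(1)$ choices, $\varphi$ is determined by its restrictions to $\cO_v^\times$ for
$v\notin S_0$. There are at most $\#G$ possibilities at each place where $\xi$ ramifies. At
the other places the restriction has values in $\ker\chi$. Let $b'<b$ be the analogue of
$b$ for $\ker\chi$. The argument for \eqref{eq:upper} bounds the number of choices at these
places by $O(c(\xi)^{-1}B(\log B)^{\max(b',1)-1})$. So we may take $\kappa=b-\max(b',1)$.

If $\varphi\in\Phi_B\setminus\cF_B$, then either $\varphi$ is not surjective, or its field
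contains $\zeta_p$ for one of finitely many odd primes $p$. In both cases $\chi\varphi$
lies in a fixed finite set for some $\chi\ne1$. This proves the last assertion.
\end{proof}

\subsection{The tail of the Euler product}

\begin{lemma}\label{lem:tail}
For $\chi\in X$ and $\eps>0$ we have
\[
  \lim_{y\to\infty}\ \limsup_{B\to\infty}\
  \frac{\#\{\varphi\in\cF_B:|E_y(\chi\varphi)|>\eps\}}{\#\cF_B}=0.
\]
\end{lemma}

\begin{proof}
Put $T=\exp((\log\log B)^2)$. For characters $\xi$ of order dividing $e$ we have
$c(\xi)\le\N\ff(\xi)\ll c(\xi)$. Call $\xi$ exceptional if $c(\xi)\le T$, or if $\xi$ is
one of the $O(Q^{1/2})$ exceptions in Lemma~\ref{lem:short}, where $Q$ is the least power
of $2$ with $\N\ff(\xi)\le Q$. The sum of $(\#G)^{\omega(\xi)}/c(\xi)$ over the exceptional
$\xi$ is $\ll(\log T)^{O(1)}+\sum_QQ^{-1/4}$, which is $(\log\log B)^{O(1)}$. By
Lemma~\ref{lem:fibre}, the proportion of $\varphi$ with $\chi\varphi$ exceptional tends to
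$0$. For all other $\varphi$ we have $E_T(\chi\varphi)=o(1)$.

It remains to treat $\sum_{y<\N v\le T}\chi\varphi(v)/\N v$. We claim that there is
$\kappa'>0$ such that
\begin{equation}\label{eq:pair}
  \sum_{\varphi\in\Phi_B}\chi\varphi(v)\,\overline{\chi\varphi(v')}
  \ll\#\Phi_B\cdot(\log B)^{-\kappa'}
\end{equation}
uniformly for distinct $v,v'\notin S_0$ of norm at most $T$. Granting this, for large $y$
the mean square of our sum is $\ll1/y+(\log\log T)^2(\log B)^{-\kappa'}$, and the lemma
follows from Chebyshev's inequality.

To prove \eqref{eq:pair}, choose $a\in K^\times$ with valuation $1$ at $v$, valuation $-1$
at $v'$, and valuation $0$ at all other places $u\notin S_0$. For those $u$ put
$w_u(\rho)=\chi(\rho(a))^{-1}$. For $u\in\{v,v'\}$ let $w_u(\rho)$ be $1$ if $\chi\rho=1$,
and $0$ otherwise. Since $\varphi$ kills the principal id\`ele $a$, we have
\[
  \chi\varphi(v)\,\overline{\chi\varphi(v')}
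  =\chi(\varphi_{S_0}(a))^{-1}\prod_{u\notin S_0}w_u(\varphi|_{\cO_u^\times}).
\]
Apply \eqref{eq:poisson} to each of the finitely many $\varphi_{S_0}$. Given
$x\in\Gamma_{S_0}$, put $x'=x-a\otimes\chi$. For $u\notin S_0\cup\{v,v'\}$ we have
$f_x(u)=-1$ unless $x'$ vanishes at $u$.

Write $\hat G\cong\bigoplus_j\Z/m_j\Z$, represent $x'$ by elements $a_j\in K^\times$ that
are units outside $S_0\cup\{v,v'\}$, and let $L$ be generated over $K_1$ by the
$a_j^{1/m_j}$. Then $L/K$ is Galois of bounded degree and unramified outside
$S_0\cup\{v,v'\}$, so that $\log|d_L|\ll\log T$. It is ramified at $v$, so that
$[L:K]\ge2[K_1:K]$. If $u$ splits completely in $K_1$ but not in $L$, then $x'$ does not
vanish at $u$, and $g(u)-|f_x(u)|=\#G-2\ge1$.

By its Hadamard product, $s(s-1)$ times the completed zeta function of $L$ is increasing
for $s\ge1$. Comparing $s=1+1/\log B$ with $s=1+1/\log|d_L|$ gives
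$\zeta_L(1+1/\log B)\ll(\log B)(\log T)^{O(1)}$. Hence the sum of $1/\N u$ over the places
of norm at most $B$ that split completely in $L$ is at most
\[
  \frac{\log\zeta_L(1+1/\log B)}{[L:K]}+O(1)
  \le\frac{\log\log B}{2[K_1:K]}+O(\log\log T).
\]
The corresponding sum for $K_1$ is $[K_1:K]^{-1}\log\log B+O(1)$. So the sum in the exponent
of \eqref{eq:upper} is $\gg\log\log B$, which proves \eqref{eq:pair}.
\end{proof}

\subsection{Root numbers}
Define $\beta$ on the unit circle by $\beta(1)=0$ and $\beta(\exp(2\pi it))=t-\frac12$ for
$0<t<1$. In the next two lemmas, $(k_\chi)_{\chi\in X}$ is a non-zero family of integers
with $k_\chi k_{\bar\chi}=0$ for all $\chi$.

\begin{lemma}\label{lem:stick}
The function $\Theta(h)=\sum_\chi k_\chi\beta(\chi(h))$ on $G$ is not identically zero.
\end{lemma}

\begin{proof}
If $\chi$ has order $m$, then
$\beta(\chi(h))=\frac i{2m}\sum_{j=1}^{m-1}\cot(\pi j/m)\chi^j(h)$. Choose $\chi_0$ with
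$k_{\chi_0}\ne0$ of the largest possible order $n$. It is not real, so $n\ge3$. By
maximality, the coefficient of $\chi_0$ in the Fourier expansion of $\Theta$ is
\[
  \frac i{2n}\sum_{j\in(\Z/n\Z)^\times}k_{\chi_0^{1/j}}\cot(\pi j/n).
\]
This is a multiple of a non-trivial integral combination of the numbers $\cot(\pi j/n)$ with
$0<j<n/2$ and $\gcd(j,n)=1$. These are linearly independent over $\Q$, by a theorem of
Chowla and Okada \cite{Ok}.
\end{proof}

\begin{lemma}\label{lem:root}
Suppose that $\prod_{\chi\in O}\chi^{k_\chi}=1$ for each Galois orbit $O\subset X$. Then for
every admissible $S$ and every $\varphi_S$ we have
\[
  \sum_{\varphi\in\Phi_B,\ \varphi|_S=\varphi_S}\ \prod_{\chi\in X}W(\chi\varphi)^{k_\chi}
  =o(\#\Phi_B).
\]
\end{lemma}

\begin{proof}
Write each root number as a product of local ones \cite[\S3]{Ta}. The places in $S$
contribute a constant. Let $v\notin S$ have residue field $\mathbb F_v$ of characteristic
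$p$. The local root number at $v$ of an unramified character is $1$. That of a tamely
ramified character $\xi$ is $\xi(t_v)\fg(\xi)$, where $t_v\in K_v^\times$ is independent of
$\xi$, and
\[
  \fg(\xi)=\N v^{-1/2}\sum_{t\in\mathbb F_v^\times}\xi(t)^{-1}\exp(2\pi i\Tr(t)/p).
\]
Within one orbit, the characters $\chi\varphi$ are all ramified at $v$ or all unramified, so
by hypothesis the factors $\chi\varphi_v(t_v)$ cancel. Thus our sum is a constant times
\eqref{eq:poisson}, with
\[
  w_v(\rho)=\prod_{\chi\in X,\ \chi\rho\ne1}\fg(\chi\rho)^{k_\chi}.
\]
From $\fg(\xi^{-1})=\xi(-1)\overline{\fg(\xi)}$ and the same hypothesis we get
$w_v(\rho^{-1})=\overline{w_v(\rho)}$.

Choose $h\in G$ with $\Theta(h)\ne0$. Since $\Theta(h^{-1})=-\Theta(h)$, we have
$h\ne h^{-1}$. Let $\fP$ be a prime of $K_1$ of absolute degree $1$, lying above
$v\notin S$. Let $\rho_\fP\in H_v$ be the $e$-th power residue symbol modulo $\fP$ followed
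by the homomorphism $\exp(2\pi i/e)\mapsto h$, and put $J(\fP)=w_v(\rho_\fP)^{2e}$. Weil
\cite{We} proved that the $e$-th power of the Gauss sum of a given non-trivial power of the
residue symbol is a Hecke character of $\Q(\zeta_e)$, with infinity type given by
Stickelberger's theorem. So on these primes $J$ agrees with the composite of the norm and a
unitary Hecke character of $\Q(\zeta_e)$ whose infinity type has the exponents
$\pm2e\Theta(h^j)$, for $j\in(\Z/e\Z)^\times$. This composite has infinite order, and
Hecke's theorem gives $\sum_{\N\fP\le B}J(\fP)/\N\fP=O(1)$.

Let $x\in\Gamma_S$. The terms of $f_x(v)$ belonging to $\rho_\fP$ and $\rho_\fP^{-1}$ are
complex conjugates $t$ and $\bar t$ with $t^{2e}=J(\fP)$. Hence
\[
  g(v)-|f_x(v)|\ge2-|t+\bar t|\gg1-\re t^{2e}=1-\re J(\fP).
\]
Summing over $\fP$ shows that the sum in the exponent of \eqref{eq:upper} is
$\gg\log\log B$, and the lemma follows.
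\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lawprecise}]
Let $\psi$ be a character of $\cA^0$, and put $\Psi=\psi\circ\iota\circ\exp$, a character of
$Z_\R$. On $U$ we can write $\psi(\iota(z))=\prod_\chi z_\chi^{k_\chi}$ with
$k_\chi k_{\bar\chi}=0$. For a non-real orbit $O$ and $h\in G$, the family that is
$\chi(h)$ on $O$ and $1$ elsewhere lies in $U\cap R^\times$. By \eqref{eq:iota}, it follows
that $\prod_{\chi\in O}\chi^{k_\chi}=1$; for real orbits this is trivial. Quadratic
characters have root number $1$, so $W(\varphi)\in U$, and Corollary~\ref{cor:formula} gives
\[
  \psi(\langle\varphi\rangle)=\Psi(\cL(\varphi))\prod_\chi W(\chi\varphi)^{k_\chi}.
\]

Replace $\cL(\varphi)$ by the sum of its local terms with $\N v\le y$. Since $\Psi$ is
bounded and uniformly continuous, Lemma~\ref{lem:tail} shows that the resulting change in
the average over $\cF_B$ tends to $0$ when first $B$ and then $y$ tends to infinity. By
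Lemma~\ref{lem:fibre} we may then average over $\Phi_B$ instead. For large $y$, the real
places and those of norm at most $y$ form an admissible set $S$, and the truncated sum
depends only on $\varphi|_S$.

If $\psi$ is non-trivial on $\cU$, then $(k_\chi)\ne0$, and the average of
$\psi(\langle\varphi\rangle)$ tends to $0$ by Lemma~\ref{lem:root}. Otherwise it tends to
the expected value of $\Psi(\bL)$, by Lemma~\ref{lem:local}. In both cases the limit is
$\int\psi\,d\mu$.
\end{proof}

\subsection{Comparison with the Haar measure}
The Fourier coefficients of $\mu$ are Euler products, and the difficulty in showing that
one of them is non-zero is that individual factors might vanish. We control this with the
theorem of Evertse, Schlickewei, and Schmidt \cite[Theorem 1.2]{ESS}: if $u_1,\dots,u_r$
are distinct non-zero complex numbers and $a_1,\dots,a_r$ are non-zero, then
$\{m\in\Z:\sum_ja_ju_j^m=0\}$ is a union of single integers and two-sided infinite
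arithmetic progressions, whose total number is bounded in terms of $r$ alone.

\begin{proof}[Proof of Theorem~\ref{thm:law}]
If $\cT$ is trivial, then $\cU=\cA^0$, and $\mu$ is the Haar measure. Suppose that it is
not. Then $\cT$ has a non-trivial character $\psi$ that depends only on the orbit of one
$\chi\in X$, of order $n$ say. Since $\cT$ is connected, $\psi$ has infinite order, so it
suffices to find $m\ge1$ with $\int\psi^m\,d\mu\ne0$.

Let $\Psi=\psi\circ\iota\circ\exp$, and let $y=n\cdot(\#G)^d$. By independence we have
\[
  \int\psi^m\,d\mu=\phi_0(m)\prod_{\N v>y}\phi_v(m),
\]
where $\phi_0(m)$ is the expected value of $\Psi^m$ on the sum of the terms of $\bL$ with
$\N v\le y$, and $\phi_v(m)$ is its expected value on the term at $v$. For $v\nmid\#G$, let
$g_1(v)$ be the number of $\rho\in H_v$ with $\chi\rho\ne1$, and put $g_0(v)=g(v)-g_1(v)$.
We have $g_1(v)\ge1$, because $\cO_v^\times$ surjects onto $\langle\gamma\rangle$ and
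$\chi(\gamma)=-1$. If $\chi\varphi_v$ is ramified, then $\Psi$ takes the value $1$ on the
term at $v$. Otherwise the value $\zeta$ of $\chi\varphi_v$ at a uniformiser is uniformly
distributed over the $n$-th roots of unity, and $\Psi$ takes a value
$u_{v,\zeta}=1+O(1/\N v)$ of modulus $1$. Hence
\begin{equation}\label{eq:factor}
  \phi_v(m)=\frac{\N v+g_0(v)}{n(\N v+g(v))}\Bigl(q_v+\sum_{\zeta^n=1}u_{v,\zeta}^m\Bigr),
  \qquad q_v=\frac{n\,g_1(v)}{\N v+g_0(v)}.
\end{equation}
For fixed $m$ we have $\phi_v(m)=1+O(\N v^{-2})$, so the product vanishes only if one of
its factors does.

Let $\N v>y$. Then $v\nmid\#G$ and $0<q_v<1$. Suppose that $\phi_v$ vanishes on a
progression $m_0+j\Z$ with $j\geq1$. Averaging over the progression gives
$q_v=-\sum u_{v,\zeta}^{m_0}$, the sum being over those $\zeta$ with $u_{v,\zeta}^j=1$. This
makes the rational number $q_v$ an algebraic integer, which is absurd. By the theorem just
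quoted, $\phi_v$ therefore has $O(1)$ integer zeros, uniformly in $v$. Moreover
$\phi_v(m)=1+O(m/\N v)$, so that $\phi_v$ has a zero in $[1,Y]$ only if $\N v\ll Y$.
Altogether, only $O(Y/\log Y)$ integers $m\in[1,Y]$ are zeros of some $\phi_v$ with
$\N v>y$.

Finally, $\phi_0(m)$ is a convex combination of the $m$-th powers of finitely many numbers
of modulus $1$. By the pigeonhole principle there are $\gg Y$ integers $m\in[1,Y]$ for which
all these powers have positive real part, and then $\phi_0(m)\ne0$. Taking $Y$ large gives
the required $m$.
\end{proof}

\section{Counterexamples to the corrected heuristic}\label{sec:counter}\noindent
We first exhibit groups for which Theorem~\ref{thm:main} is strictly stronger than
\eqref{eq:BJL}.

\begin{lemma}\label{lem:split}
Let $n$ be as in Theorem~\ref{thm:counter}{\upshape(a)}, and let
$E=\Q(\zeta_n+\zeta_n^{-1})$. Then every prime of $E$ dividing $2n$ splits in $\Q(\zeta_n)$.
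\end{lemma}

\begin{proof}
For each prime $p\mid2n$ we must show that $-1$ is not in the decomposition group of $p$ in
$(\Z/n\Z)^\times$, that is, that $-1$ is not a power of $p$ modulo the prime-to-$p$ part
of $n$.

Let $n=39$. We have $13\equiv1\bmod3$, and $3$ has order $3$ modulo $13$. The congruence
$2^j\equiv-1$ forces $j$ to be odd if it holds modulo $3$, and to be even if it holds
modulo $13$.

Let $n=5q$. We have $q\equiv1\bmod5$, so that $5$ is a square modulo $q$, while $-1$ is not.
If $2^j\equiv-1\bmod5$, then $j$ is even, and so $2^j\not\equiv-1\bmod q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}{\upshape(a)}]
The faithful irreducible characters of $G$ form one Galois orbit. They are orthogonal of
degree $2$, with field $E$. Thus $R=\cO_E[\frac1{2n}]$, and $\#M=h(M)^2$ with
$h(M)=\N\fn(M)$. The residue class $f(M)$ of $h(M)$ modulo $n$ is the Artin symbol of
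$\fn(M)$ in $\Gal(\Q(\zeta_n)/E)=\{\pm1\}$. By Lemma~\ref{lem:split} and Artin reciprocity,
the symbol of $zR$, for $z\in E^\times$, is the sign of $\N_{E/\Q}z$. So $f$ comes from a
character of $\Cl^+(R)$ that is non-trivial on principal ideals, and hence on $\cA^1$. By
Proposition~\ref{prop:predict}, the heuristic predicts that $f$ has average $0$. By
Theorem~\ref{thm:main}, we have $f(\Lambda\otimes\Ar_F)=1$ for all $F\in\cF$.

By Lemma~\ref{lem:twist}, it remains to see that $\cF$ is non-empty. Let $k=\Q(\sqrt2)$, and
let $l\equiv1\bmod8n$ be prime. By the Grunwald--Wang theorem, $k$ has a character $\xi$ of
the odd order $n$ that is totally ramified at one prime above $l$ and unramified at the
other. The quotient of $\xi$ by its conjugate under $\Gal(k/\Q)$ has order $n$ and is
inverted by $\Gal(k/\Q)$. It therefore cuts out a totally real dihedral field $F^+$ of
degree $2n$. The maximal abelian subfield of $F^+(i)$ is $\Q(\zeta_8)$, so $F^+(i)$ gives a
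member of $\cF$.
\end{proof}\noindent
For abelian $G$ the real characters are rational, so that $\cA^1=\cA^0$. Combining
Theorem~\ref{thm:law} with Proposition~\ref{prop:predict} gives the following criterion.

\begin{corollary}\label{cor:criterion}
Let $\cF$ be a CM family with abelian group $G$. Then the conclusion of
Heuristic~\ref{he:BJL} holds for all continuous functions of $\langle M\rangle$ if and only
if $\cT$ is trivial.
\end{corollary}

\begin{remark}
The torus $\cT$ is trivial if the exponent of $G$ divides $4$ or $6$. It is non-trivial if
some $\Q(\chi)$ with $\chi\in X$ contains a real field $E\ne\Q$ that has only one prime above
each prime factor of $\#G$. Indeed, the logarithms of the units of $\cO_E[\frac1{\#G}]$ then
form a lattice in $\R^{[E:\Q]}/\R$, and the norm maps $\cT$ onto the quotient. This applies
to the faithful characters of cyclic groups of order $2^j\ge8$, and of order $2p$ with
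$p\equiv5\bmod8$ prime. In such cases the heuristic cannot be repaired by confining
$\langle M\rangle$ to a smaller closed set that contains the classes of all members of the
family, since by Theorem~\ref{thm:sharp} there is none.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:counter}{\upshape(b)}]
The ring $R=\Lambda$ is a principal ideal domain, and $R^\times$ is generated by $\zeta_8$,
$1+\sqrt2$, and $1-\zeta_8$. On these, $\log|\alpha/\alpha'|/\log(1+\sqrt2)$ takes the values
$0$, $2$, and $-1$. So $f$ is well defined, and it is the real part of a non-trivial
character $\psi$ of $\cT$. By Proposition~\ref{prop:predict}, its predicted average is $0$.

The true average is the real part of $\int\psi\,d\mu$, by Theorem~\ref{thm:lawprecise}. Let
$\chi$ be a faithful character of $G$. The group $\Delta$ contains $16\otimes\chi$. So under
$\nu$, if $\varphi_2$ is unramified, then $\zeta=\chi\varphi_2(2)$ is a fourth root of unity,
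and $|2-\zeta|=|2-\zeta^3|$. Hence the factor at $2$ is $1$. For odd $p$ we use
\eqref{eq:factor}, with $g_0(p)=0$ and $g(p)=\gcd(p-1,8)-1\ge1$. The fourth roots of unity
have $u_{p,\zeta}=1$. The primitive eighth roots have $u_{p,\zeta}=\exp(\pm2i\vartheta_p)$,
each sign occurring twice, where
\[
  \vartheta_p=\frac{\pi}{2\log(1+\sqrt2)}\log\frac{p^2+\sqrt2\,p+1}{p^2-\sqrt2\,p+1}.
\]
The average of $f(\Lambda\otimes\Ar_F)$ is therefore
\[
  \prod_{p>2}\Bigl(1-\frac{p}{p+g(p)}\sin^2\vartheta_p\Bigr).
\]
Every factor is positive, and $\vartheta_p=O(1/p)$, so the product is positive.
\end{proof}

\end{document}
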